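\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\St}{\mathrm{St}}

\begin{document}
\title{Maps between spherical polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carmeli, Nikolaus and Yuan have asked for the space of commutative ring spectrum maps $\Sp[\N^i]\to\Sp[\N^j]$. We compute its components and its higher homotopy groups, for all $i$ and $j$. The corresponding space for group rings is discrete, but here the homotopy groups are sums of homotopy groups of symmetric powers of the sphere spectrum. In particular, $\Sp[t]$ has a nontrivial automorphism that is the identity on $\pi_0$. The proof compares two quotients of the same ring by means of the Frobenius.
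\end{abstract}

\maketitle

\section*{Introduction}

A homomorphism out of $\Z[x]$ is nothing more than an element. Over the sphere spectrum this fails, because $\Sp[x]=\Sigma^\infty_+\N$ is not free as a commutative ring spectrum. A map $\Sp[x]\to B$ is called a \textbf{strict element} of $B$. One reason to want strict elements is that we can take quotients by them. Multiplication by $x$ is a commutative Smith ideal of $\Sp[x]$, so a strict element $a$ generates a commutative Smith ideal of $B$, and $B/a$ is again a commutative ring spectrum.

Strict elements are hard to compute. Carmeli, Nikolaus and Yuan~\cite{CNY} proved that the space of maps between the spherical group rings of two finitely generated abelian groups is the discrete set of group homomorphisms. They then asked for the space
\[
\Map(\Sp[\N^i],\Sp[\N^j]),
\]
which they did not know for any $i,j\geq1$. Since $\Sp[\N^i]$ is a coproduct of copies of $\Sp[x]$, it is enough to take $i=1$.

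Here is the answer. A map sends $x$ either to $0$ or to a monomial $t^\alpha$, with $\alpha\in\N^j$. Let $J(p,\ell,\alpha)$ be the set of monomials that are not $p$th powers and are not divisible by $t^{p^{\ell+1}(p-1)\alpha}$. Let $\SP^r$ be the $r$th symmetric power of the sphere spectrum. Then the space of maps sending $x$ to $t^\alpha$ has
\[
\pi_n\cong\bigoplus_{p}\ \bigoplus_{\ell\geq0}\ \bigoplus_{J(p,\ell,\alpha)}\pi_{n+2\ell+2}(\SP^{p^\ell})_{(p)}
\]
at every base point, where for $n=0$ this is a bijection. There is a similar formula over $0$; see Theorem~\ref{thm-main}, which also allows other monoids in the target. For example, the space of automorphisms of $\Sp[t]$ has two components, and its $n$th homotopy group contains $\pi_{n+2}\Sp$ as a summand.

Our terminology for quotients follows the correspondence between ideals and ring maps that Hovey~\cite{hovey} developed from ideas of Jeff Smith. A Smith ideal gives rise to a long exact sequence for strict elements, as we explain in Section~\ref{sec-smith}. The simplest quotients lead to duals of symmetric powers, which we compute in Section~\ref{sec-duals}. In Section~\ref{sec-frobenius} we bring in the Frobenius. The main argument is in Section~\ref{sec-two}. There we find two Smith ideals of one ring whose long exact sequences have isomorphic terms, although a map $\iota$ in the first sequence is replaced by $p\iota$ in the second. Counting elements forces $\iota$ to be zero, and this determines the groups. We assemble the answer in Section~\ref{sec-main}. Some low degree questions at the prime $2$ are dealt with in an appendix.

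Several ingredients come from earlier work on strict units. The strict units of the sphere were computed by Carmeli~\cite{carmeli}. The idea of exploiting the fact that the Frobenius acts on them as the $p$th power is used in~\cite{CNY}. Fung~\cite{fung} studied strict units through symmetric powers and the duals of their layers. Our $p$-typical summand is modelled on Cartier's $p$-typical curves. The short exact sequences we arrive at resemble those found by Behrens~\cite{behrens} and Kuhn~\cite{kuhn-tower} in the Goodwillie tower of the circle, though we do not use that tower.

Two things are not determined here. We say nothing about $k$-invariants. And for the components over $0$, our description of $\pi_1$ is only a bijection; we do not decide whether its $2$-primary part is abelian.

We work with $\infty$-categories, and \textbf{ring} means $E_\infty$-ring. A graded ring is graded by $\N$, and we call this grading the \textbf{weight}. Except in Section~\ref{sec-main}, a prime $p$ is fixed and all spectra, sums and tensor products are $p$-completed. We write $F(X,Y)$ for the function spectrum and $DX=F(X,\Sp)$.

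\section{Smith ideals and strict elements}\label{sec-smith}

In this section, we set up the two kinds of exact sequence on which everything rests.

For a graded ring $R$, let $\A(R)$ be the space of graded ring maps $\Sp[x]\to R$, where $x$ has weight one. Nothing is lost by using gradings, since $\Map(\Sp[x],B)=\A(B[x])$ for an ungraded ring $B$. The space $\A(\Sp)$, with $\Sp$ in weight zero, is contractible, and its image in $\A(R)$ is the strict element $0$.

A \textbf{commutative Smith ideal} is a commutative monoid $I\to R$ in the arrow category, for the pushout product. The cokernel carries the pushout product to the tensor product, and in the stable case it is an equivalence~\cite[Theorems~1.4 and~4.3]{hovey}. So commutative Smith ideals in graded spectra are equivalent to graded ring maps $R\to R/I$. We will drop the word commutative. An ideal of a graded commutative monoid $P$ spans a Smith ideal of $\Sp[P]$, and the part $R_{>r}$ of weight greater than $r$ is a Smith ideal of any $R$.

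\begin{lemma}\label{lem-smith}
Let $I\to R$ be a Smith ideal, let $E\to R/I$ be a graded ring map, and put $R'=R\times_{R/I}E$. Choose a point of $\A(R')$ whose image lies in a contractible component of $\A(E)$. Then there is a natural exact sequence
\[
\cdots\to\pi_{n+1}\A(R/I)\to\pi_n\A(R')\to\pi_n\A(R)\to\pi_n\A(R/I)\to\cdots
\]
ending at $\pi_1\A(R/I)$.
\end{lemma}

Here $I$ is also a Smith ideal of $R'$, with quotient $E$. We are keeping the ideal and changing the ring.

\begin{proof}
The functor $\A$ preserves pullbacks.
\end{proof}

We have $\SP^0=0$, $\SP^1=\Sp$ and $\SP^\infty=H\Z$. By a theorem of Nakaoka~\cite{nakaoka}, $\SP^r/\SP^{r-1}$ vanishes unless $r$ is a power of $p$. Write $C_\ell$ for this quotient when $r=p^\ell$, and put
\[
\A_\ell(R)=\A(R/R_{>p^\ell}),\qquad F_\ell(R)=F(C_\ell,R_{p^\ell}),\qquad \A_{-1}(R)=*.
\]
A graded $\Sp[x]$-module is the same as a sequence of spectra, the maps being multiplication by $x$. The next proposition is standard; compare~\cite{fung}, and the weight by weight cell structures of~\cite{burklund}.

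\begin{proposition}\label{prop-tower}
The cotangent complex of $\Sp[x]$ is the sequence $\SP^0\to\SP^1\to\cdots$. For any graded ring $R$ we have $\A(R)=\lim\A_\ell(R)$, and there are natural fiber sequences
\[
\A_\ell(R)\to\A_{\ell-1}(R)\to\Omega^\infty\Sigma F_\ell(R).
\]
\end{proposition}

\begin{proof}
The cotangent complex is obtained by stabilizing the tensors $S^n\otimes\Sp[x]$, formed in rings~\cite{basterra-mandell}. This tensor is the suspension spectrum of the free strictly commutative monoid on the space $S^n$, whose weight $r$ part is $(S^n)^r/\Sigma_r$. This proves the first statement.

Put $K^0=\Sp$. Given $K^{r-1}\to\Sp[x]$, let $J_r$ be the weight $r$ part of its fiber, and put $K^r=K^{r-1}\otimes_{\Sym(J_r)}\Sp$. This leaves lower weights alone and takes the cofiber of $J_r$ in weight $r$. So $K^r\to\Sp[x]$ is an equivalence in weights at most $r$, and $\Sp[x]$ is the colimit of the $K^r$. The derived indecomposables of $\Sp[x]$ in weight $r$ are therefore $\Sigma J_r$. They are also the cotangent complex modulo $x$, so $\Sigma J_r\simeq\SP^r/\SP^{r-1}$. Since $K^r$ has no cells above weight $r$,
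\[
\Map(K^r,R)\simeq\Map(K^r,R/R_{>r})\simeq\A(R/R_{>r}).
\]
The pushouts defining the $K^r$ now give the fiber sequences.
\end{proof}

Thus for $n\geq1$, at any base point, we have an exact sequence of groups
\begin{equation}\label{eq-tower}
\pi_{n+1}\A_{\ell-1}\to\pi_nF_\ell\to\pi_n\A_\ell\to\pi_n\A_{\ell-1}\to\pi_{n-1}F_\ell,
\end{equation}
and $\pi_1F_\ell$ has central image.

\section{The duals of the symmetric powers}\label{sec-duals}

In this section, we compute the layers $F_\ell(R)$. The results are surely known to experts; see~\cite[Section~4]{fung}, and~\cite{subramanian} for much more about infinite sums.

Write $C_\ell=\Sigma^\ell L(\ell)$, so that $L(0)=\Sp$ and $L(1)=\Sigma^\infty B\Sigma_p$, and put $L(-1)=0$. We use the following theorems.
\begin{enumerate}
\item[(a)] The bottom homology group of $L(\ell)$ is in degree $2p^\ell-2-\ell$, and is $\Z/p$ if $\ell>0$~\cite{nakaoka}. The Steinberg summand $M(\ell)$ of $\Sigma^\infty_+B(\Z/p)^\ell$ is $L(\ell)\oplus L(\ell-1)$~\cite{mitchell-priddy}.
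\item[(b)] A self-map of $L(\ell)$ that is nonzero on mod $p$ homology is an equivalence~\cite{kuhn-rigid}. In particular, $L(\ell)$ has a local endomorphism ring.
\item[(c)] For $V$ elementary abelian, $D(BV_+)\simeq\bigoplus_{U\subseteq V}\Sigma^\infty_+B(V/U)$, compatibly with automorphisms of $V$. This is the Segal conjecture~\cite{AGM}.
\item[(d)] $D(H\Z)=0$~\cite{lin}.
\item[(e)] For $\ell\geq1$ and $m\geq2$, we have $\pi_mC_\ell\cong\pi_m\SP^{p^\ell}\oplus\pi_{m-1}\SP^{p^{\ell-1}}$. This is the Whitehead conjecture, in the split form proved in~\cite{kuhn,kuhn-priddy}.
\end{enumerate}

\begin{proposition}\label{prop-duals}
Let $\ell\geq0$.
\begin{enumerate}
\item $DC_\ell\simeq\Sigma^{-\ell}(L(\ell)\oplus L(\ell-1))$.
\item $D\SP^{p^\ell}\simeq\Sigma^{-\ell}L(\ell)$, and the restriction $D\SP^{p^{\ell+1}}\to D\SP^{p^\ell}$ is null.
\item $F(C_\ell,\bigoplus\Sp)\simeq\bigoplus DC_\ell$ for any indexing set.
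\end{enumerate}
\end{proposition}

\begin{proof}
Let $\St_\ell$ be the projective Steinberg module over $\Z_p[GL_\ell(\F_p)]$, which is self-dual. In (c), the summands with $\dim U=k$ are induced from a parabolic subgroup. The restriction of $\St_\ell$ to this subgroup is induced from the module $\St_k\boxtimes\St_{\ell-k}$ of its Levi factor, since both are projective and they have the same character~\cite[Proposition~6.3.3]{carter}. As $GL(U)$ acts trivially on $V/U$, these summands contribute $(\St_k)_{GL_k}\otimes M(\ell-k)$ to $DM(\ell)$. The coinvariants are $\Z_p$ for $k\leq1$ and zero otherwise. Hence $DM(\ell)\simeq M(\ell)\oplus M(\ell-1)$. Part (1) follows by induction, since (b) allows us to cancel summands.

So for $k\geq1$ the homotopy of $DC_k$ begins in degree $2p^{k-1}-2k-1$, which is nondecreasing and unbounded in $k$. By (d) we have $D\SP^{p^\ell}\simeq\Sigma D(H\Z/\SP^{p^\ell})$, so this spectrum has no homotopy below degree $2p^\ell-2-2\ell$. By induction there is a cofiber sequence
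\[
L(\ell-1)\to L(\ell)\oplus L(\ell-1)\to\Sigma^\ell D\SP^{p^\ell}.
\]
The connectivity of the last term shows that the first map hits the bottom homology of $L(\ell-1)$. By (b) its second component is an equivalence, and (2) follows.

It suffices to prove (3) modulo $p$. Write $C_\ell$ as the colimit of finite skeleta $X_i$. The tower $\pi_nF(X_i,\Sp/p)$ consists of finite groups, and its limit is finite by (1). It is therefore pro-isomorphic to a constant tower. The same is then true of a direct sum of copies of it, and the Milnor sequence finishes the proof.
\end{proof}

Suppose that each $R_r$ is a sum of spheres, indexed by what we will call monomials. Then $\pi_nF_\ell(R)$ is a direct sum of copies of the finite $p$-group $\pi_nDC_\ell$, one for each monomial of weight $p^\ell$, provided that $n\geq0$ and $(n,\ell)\neq(0,0)$. Moreover $\pi_n\A(R)=\pi_n\A_\ell(R)$ once $\ell$ exceeds a bound depending only on $n$. If $p$ is odd, then
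\begin{equation}\label{eq-odd}
\pi_0DC_\ell=0\ \text{ for }\ell\geq1,\qquad \pi_1DC_\ell=0\ \text{ unless }(p,\ell)=(3,2).
\end{equation}

\begin{corollary}\label{cor-square-zero}
Let $c\geq0$, and let $R$ be the trivial square-zero extension of $\Sp[x]$ by the graded module $x^{p^c}\Sp[x]$. The fiber of $\A(R)\to\A(\Sp[x])$ over $x$ is $\Omega^{\infty+c}L(c-1)$.
\end{corollary}

\begin{proof}
The fiber is the space of module maps out of the cotangent complex. The spectrum of such maps to $\Sp[x]$ is $DH\Z=0$, and the spectrum of maps to $\Sp[x]/x^s$ is $D\SP^{s-1}$. Take $s=p^c$ and apply Proposition~\ref{prop-duals}(2).
\end{proof}

\section{The Frobenius}\label{sec-frobenius}

In this section, we use the Frobenius to compute the strict elements of a polynomial ring on one generator of weight $p^c$.

Let $R^{(p)}$ be the graded ring with $R^{(p)}_r=R_{pr}$. The Tate-valued Frobenius~\cite[Section~IV.1]{NS} has a graded form $R_r\to R_{pr}^{tC_p}$, which comes from the graded Tate diagonal of~\cite[Appendix~A]{AMMN}. If each $R_r$ is a finite spectrum, the Segal conjecture turns it into a natural map of graded rings
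\[
\varphi\colon R\to R^{(p)}.
\]
On suspension spectra the Tate diagonal is induced by the diagonal of spaces. So on a monoid ring, or its quotient by an ideal of monomials, $\varphi$ is induced by $m\mapsto m^p$.

\begin{lemma}\label{lem-frobenius}
Let $R$ be a quotient of a graded monoid ring by an ideal of monomials, and suppose that $R$ is finite in each weight.
\begin{enumerate}
\item At the base point $0$, the map $\Omega\A(\varphi)$ is null.
\item Let $a$ be a monomial of weight one, and define $\iota\colon R\to R^{(p)}$ by $\iota(m)=a^{(p-1)r}m$ for $m$ of weight $r$. At the base point $a$, the map $\Omega\A(\varphi)$ is homotopic to the $p$-fold loop sum of $\Omega\A(\iota)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a product $\A(R)^p\to\A(R^{(p)})$ by sending $(f_1,\dots,f_p)$ to
\[
\Sp[x]\xrightarrow{x\mapsto x_1\cdots x_p}\Sp[x_1,\dots,x_p]^{(p)}\xrightarrow{(f_1,\dots,f_p)}R^{(p)}.
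\]
Naturality gives $\varphi\circ f\simeq f^{(p)}\circ\varphi$, and $\varphi(x)=x^p$. Hence $\A(\varphi)$ is the diagonal followed by this product. After looping, it is the loop sum of the restrictions of the product to the $p$ axes.

If the other coordinates are $0$, the restriction factors through the contractible space $\A(\Sp)$. Suppose instead that they are $a$. For any graded ring $R$ there is a natural map $R\to R[x_2,\dots,x_p]^{(p)}$, which multiplies weight $r$ by $(x_2\cdots x_p)^r$. Its naturality identifies the restriction with $f\mapsto\iota\circ f$.
\end{proof}

\begin{proposition}\label{prop-line}
Let $n\geq1$.
\begin{enumerate}
\item At either base point $0$ or $x$, the maps $\pi_n\A_\ell(\Sp[x])\to\pi_n\A_{\ell-1}(\Sp[x])$ are zero. So these two components of $\A(\Sp[x])$ are contractible.
\item If $y$ has weight $p^c$, then $\pi_n(\A(\Sp[y]),0)\cong\pi_{n+c}L(c-1)$.
\end{enumerate}
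\end{proposition}

\begin{proof}
Put $Z_\ell=\A_\ell(\Sp[x])$, and apply Lemma~\ref{lem-frobenius} to $R=\Sp[x]/x^{p^\ell+1}$, for $\ell\geq1$. Then $R^{(p)}\cong\Sp[x]/x^{p^{\ell-1}+1}$, and both $\varphi$ and $\iota$ are the quotient map. So at $0$ the map $\rho\colon\Omega Z_\ell\to\Omega Z_{\ell-1}$ is null. At $x$ it satisfies $\rho_*=p\rho_*$, and the groups are finite $p$-groups. This proves (1).

Now use the base point $0$. The fiber of the null map $\rho$ is $\Omega^{\infty+1}DC_\ell$, so
\[
\pi_mDC_\ell\cong\pi_mZ_\ell\oplus\pi_{m+1}Z_{\ell-1}\qquad(m\geq2).
\]
We have $Z_0=\Omega^\infty\Sp$. Proposition~\ref{prop-duals}(1) and cancellation of finite abelian groups give $\pi_mZ_\ell\cong\pi_{m+\ell}L(\ell)$ for $m\geq2$.

Part (2) is contained in (1) when $c=0$. Otherwise, apply Lemma~\ref{lem-smith} to the Smith ideal $I=x^{p^c}\Sp[x]$, with $E=\Sp$. Together with (1), it gives $\pi_n\A(\Sp\oplus I)\cong\pi_{n+1}Z_{c-1}$. The inclusion $\Sp[x^{p^c}]\to\Sp\oplus I$ is an equivalence in all weights that are powers of $p$, so it induces an equivalence on $\A$.
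\end{proof}

The groups in part (2) are the same as those in Corollary~\ref{cor-square-zero}, though they arose for a different reason. The next section depends on this coincidence.

\section{Two Smith ideals of the same ring}\label{sec-two}

In this section, we compute the basic contribution at a nonzero base point. Give $\Sp[x,u]$ the grading in which $x^ru^m$ has weight $r$, and call $m$ its \textbf{degree}. For $c\in\Z$, let $R(c)$ be the subring spanned by the $x^ru^m$ with $p^cm\leq r$. It is finite in each weight. All base points in this section are images of $x$.

We first isolate the monomials whose degree is a power of $p$. To include fundamental groups we need a mild condition.

\begin{definition}\label{defn-admissible}
A submonoid $P\subseteq\N\times\Z^j$, weighted by the first coordinate, is \textbf{admissible} if it contains $x=(1,0)$, and contains $(1,e)$ whenever it contains $(2,e)$ and $(2,2e)$.
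\end{definition}

For $N$ prime to $p$, let $\mu=\F_{p^N}^\times$, and let $\Gamma$ be the Galois group of $\F_{p^N}$. Let $\epsilon\in\Z_p[\mu]$ be the idempotent belonging to the Teichm\"uller characters $\zeta\mapsto[\zeta]^{p^i}$, and let $W$ be the corresponding factor of $\Sp[\mu]$. Then $\pi_0W$ is the ring of Witt vectors of $\F_{p^N}$, and $W^{h\Gamma}=\Sp$. If $P$ is admissible, then $\pi_1\A_\ell(W\otimes\Sp[P])$ is abelian. For odd $p$ this follows from~\eqref{eq-odd}, and for $p=2$ it is Proposition~\ref{prop-abelian}.

\begin{lemma}\label{lem-typical}
Let $R$ be a monomial subring of some $R(c)$, or its quotient by an ideal of monomials. Let $n\geq2$; if $R$ is the ring of an admissible monoid, we also allow $n=1$. There is an idempotent $\epsilon$ acting on the sequence~\eqref{eq-tower}, which on the terms $\pi_*F_\ell$ projects onto the monomials whose degree is one of $1,p,p^2,\dots$. It commutes with monomial maps that preserve degrees or multiply them by $p$, and with the sequences of Lemma~\ref{lem-smith} for such rings. It also acts compatibly on homotopy with $\Z/p^k$ coefficients, for $n\geq3$.
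\end{lemma}

\begin{proof}
Let $P$ be the pointed monoid of monomials of $R$. Choose $N$ so that $p^N-1$ exceeds $1$ and all degrees occurring in weights at most $p^\ell$. The group $\mu\rtimes\Gamma$ acts on the pointed monoid $\mu_+\wedge P$, with $\zeta$ sending $(z,m)$ to $(\zeta^{\deg m}z,m)$ and $\Gamma$ acting on $z$. This fixes the base point and the idempotent defining $W$. So $\mu\rtimes\Gamma$ acts on the pointed space $\A_\ell(W\otimes R)$.

The functor $\A_\ell$ preserves limits and $|\Gamma|$ is prime to $p$, so
\[
\pi_n\A_\ell(R)=\pi_n\A_\ell(W\otimes R)^\Gamma,
\]
and likewise with coefficients. The element $\epsilon\in\Z_p[\mu]$ is $\Gamma$-invariant, so it acts on this group. On the part of $\pi_*F_\ell$ belonging to $m$, the element $\zeta$ acts by the scalar $[\zeta]^{\deg m}$. By our choice of $N$, this makes $\epsilon$ the stated projection. Maps preserving degrees are equivariant. Maps multiplying degrees by $p$ are equivariant up to the automorphism $\zeta\mapsto\zeta^p$, which fixes $\epsilon$.

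Finally, two choices of $N$ can be compared using a common multiple. They give commuting idempotents that agree on all $\pi_*F_k$ with $k\leq\ell$. So $\epsilon(1-\epsilon')$ and $\epsilon'(1-\epsilon)$ act by zero, by induction using~\eqref{eq-tower}.
\end{proof}

By the five lemma, a map as in Lemma~\ref{lem-typical} is an isomorphism on $\epsilon$-summands if it is bijective on the monomials whose weight and degree are both powers of $p$. For $n\geq1$ we define
\[
X_c^\ell(n)=\epsilon\,\pi_n\A_\ell(R(c)),\qquad X_c(n)=\epsilon\,\pi_n\A(R(c)).
\]
These are finite abelian $p$-groups.

\begin{theorem}\label{thm-typical}
For $n\geq1$, we have $X_c(n)=0$ if $c\leq1$, and
\[
X_{\ell+2}(n)\cong\pi_{n+2\ell+2}\SP^{p^\ell}\qquad(\ell\geq0).
\]
\end{theorem}

\begin{proof}
Identify $R(c+1)^{(p)}$ with $R(c)$ by $x^{pr}u^m\mapsto x^ru^m$. The maps $\iota$ and $\varphi$ of Lemma~\ref{lem-frobenius} become maps $R(c+1)\to R(c)$. The first is the inclusion, and the second sends $x^ru^m$ to $x^ru^{pm}$. By that lemma,
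\[
\varphi=p\iota\colon X_{c+1}(n)\to X_c(n).
\]
We fit each of these maps into the exact sequence of a Smith ideal of $R(c)$.

Let $I$ be spanned by the monomials of degree at least two. Then $R(c)/I$ is the trivial square-zero extension of $\Sp[x]$ by a copy of $x^{p^c}\Sp[x]$, or of $x\Sp[x]$ if $c\leq0$. Apply Lemma~\ref{lem-smith} with $E=\Sp[x]$, as Proposition~\ref{prop-line}(1) allows. The ring $R'$ is spanned by the monomials of $R(c)$ of degree different from one. These form an admissible monoid, and $\varphi\colon R(c+1)\to R'$ is an isomorphism on $\epsilon$-summands. The idempotent $1-\epsilon$ kills $\pi_n\A(R(c)/I)$, since its image there is the same as for $\Sp[x]$. So Corollary~\ref{cor-square-zero} gives an exact sequence
\begin{equation}\label{eq-first}
\cdots\to X_{c+1}(n)\xrightarrow{p\iota}X_c(n)\to\pi_{n+c}L(c-1)\to X_{c+1}(n-1)\xrightarrow{p\iota}\cdots,
\end{equation}
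which runs as far as $X_c(1)$. If $c\leq0$, the relevant component of $\A(R(c)/I)$ is contractible, so $p\iota$ is an isomorphism for all $n\geq1$. Since the groups are finite $p$-groups, $X_c(n)=0$ for $c\leq1$.

Now let $c\geq1$, and let $I$ be spanned instead by the $x^ru^m$ with $p^cm<r$. The quotient is $\Sp[y]$ with $y=x^{p^c}u$, and $x$ maps to $0$. On its homotopy groups $\epsilon$ is the identity. Take $E=\Sp$. The ring $R'=\Sp\oplus I$ again comes from an admissible monoid, and $\iota\colon R(c+1)\to R'$ is an isomorphism on $\epsilon$-summands. Proposition~\ref{prop-line}(2) gives an exact sequence
\begin{equation}\label{eq-second}
\cdots\to X_{c+1}(n)\xrightarrow{\iota}X_c(n)\to\pi_{n+c}L(c-1)\to X_{c+1}(n-1)\xrightarrow{\iota}\cdots.
\end{equation}

Write $\iota_n$ for $\iota$ on $X_{c+1}(n)$. For $n\geq2$, computing the order of $\pi_{n+c}L(c-1)$ from each sequence gives
\[
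\frac{|X_c(n)|\,|X_{c+1}(n-1)|}{|\im\iota_n|\,|\im\iota_{n-1}|}
=\frac{|X_c(n)|\,|X_{c+1}(n-1)|}{|p\im\iota_n|\,|p\im\iota_{n-1}|}.
\]
Hence $\im\iota_n=p\im\iota_n$, and so $\iota_n=0$, for all $n\geq1$. We obtain short exact sequences
\begin{equation}\label{eq-short}
0\to X_c(n)\to\pi_{n+c}L(c-1)\to X_{c+1}(n-1)\to0\qquad(n\geq2).
\end{equation}

The same count applies to homotopy with $\Z/p^k$ coefficients, since the third terms again have equal orders by the universal coefficient sequence. It shows that $\iota$ vanishes with these coefficients in degrees $n\geq3$. Therefore the first map of~\eqref{eq-short} remains injective modulo every $p^k$ when $n\geq3$. A pure subgroup of a finite abelian group is a summand, so~\eqref{eq-short} splits for $n\geq3$.

Taking $c=1$ in~\eqref{eq-short} gives $X_2(n)\cong\pi_{n+2}\Sp$ for all $n\geq1$. For $c\geq2$, fact (e) says that
\[
\pi_{n+c}L(c-1)\cong\pi_{n+2c-2}\SP^{p^{c-2}}\oplus\pi_{n+2c-1}\SP^{p^{c-1}}.
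\]
Induction on $c$ and cancellation now prove the theorem for $n\geq2$, and show that the two sides have the same order for $n=1$. This is enough, because by (a) the group $\pi_{2\ell+3}\SP^{p^\ell}$ has order at most two when $\ell\geq1$.
\end{proof}

\section{Maps between monoid rings}\label{sec-main}

In this section, we prove the main theorem. Spectra are no longer implicitly completed.

Let $M\subseteq\Z^j$ be a nonzero submonoid that is \textbf{saturated}, meaning that $km\in M$ with $k\geq1$ and $m\in\Z^j$ implies $m\in M$. The main example is $\N^j$. For $\alpha\in M$, put
\[
J(p,\ell,\alpha)=\{\,m\in M\setminus pM : m-p^{\ell+1}(p-1)\alpha\notin M\,\}.
\]
For $a\in\Z[M]$, let $\Map_a$ be the space of ring maps $\Sp[x]\to\Sp[M]$ that send $x$ to $a$ on $\pi_0$.

\begin{theorem}\label{thm-main}
The space $\Map_a$ is nonempty exactly when $a$ is a monomial or zero.
\begin{enumerate}
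\item If $a=t^\alpha$, the components of $\Map_a$ are in bijection with $\bigoplus_{J(2,0,\alpha)}\Z/2$. They are all equivalent, and for $n\geq1$,
\[
\pi_n\Map_a\cong\bigoplus_p\ \bigoplus_{\ell\geq0}\ \bigoplus_{J(p,\ell,\alpha)}\pi_{n+2\ell+2}(\SP^{p^\ell})_{(p)}.
\]
\item The space $\Map_0$ has countably infinitely many components. At every base point, and for $n\geq2$,
\[
\pi_n\Map_0\cong\bigoplus_p\ \bigoplus_{\ell\geq0}\ \bigoplus_{M\setminus pM}\bigl(\pi_{n+2\ell+1}\SP^{p^\ell}\oplus\pi_{n+2\ell+2}\SP^{p^\ell}\bigr)_{(p)}.
\]
For $n=1$ there is a bijection between the two sides.
\end{enumerate}
\end{theorem}

If $\alpha$ is invertible in $M$, every $J(p,\ell,\alpha)$ is empty. So for $M=\Z^j$ we recover the discreteness of the strict units proved in~\cite{CNY}.

\begin{proof}
A ring map commutes with the Frobenius lifts on $\pi_0$~\cite[Proposition~2.41]{CNY}, so $a(t^2)=a(t)^2$. Order the monomials lexicographically. If $a\neq0$, its leading coefficient must be $1$. If $a$ had a second term, its product with the leading term would appear in $a(t)^2$ but not in $a(t^2)$. So $a$ is a monomial or zero, and all of these come from maps of pointed monoids.

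Put $B=\Sp[M]$, with $p$-completion $B_p$. The higher homotopy groups of $\Sp$ are finite, so $B$ is the pullback of $\prod_pB_p$ along $\pi_0B\to\prod_p\pi_0B_p$. The strict elements of a discrete ring are its elements. Hence $\Map_a$ is the product over $p$ of the corresponding spaces for $B_p$. For odd $p$ that space is connected, by~\eqref{eq-odd}. For $p=2$, Proposition~\ref{prop-components} counts the components and reduces us to the base point given by the map of monoids. Only finitely many primes contribute to each displayed sum, so we may now fix $p$ and work with $R=B_p[x]$.

Suppose that $a=t^\alpha$. After the change of coordinates $(r,m)\mapsto(r,m-r\alpha)$, we have $R=\Sp[P]$ for the admissible monoid
\[
P=\{(r,e)\in\N\times\Z^j: e+r\alpha\in M\},
\]
and the base point is $(1,0)$. For $e\in\Z^j\setminus p\Z^j$, let $c(e)\in\Z\cup\{\pm\infty\}$ be the infimum of the integers $c$ such that $e+p^c\alpha$ lies in the rational cone spanned by $M$. By saturation, $(p^\ell,p^ie)\in P$ exactly when $\ell-i\geq c(e)$. For each integer $c\geq c(e)$ there is a map $R(c)\to R$ sending $x^ru^m$ to $(r,me)$. Adding the induced maps gives
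\[
\pi_n\A_\ell(\Sp[x])\oplus\bigoplus_eX^\ell_{c(e)}(n)\longrightarrow\pi_n\A_\ell(R).
\]
Here $X^\ell_{+\infty}=0$, and $X^\ell_{-\infty}$ is the colimit of the $X_c^\ell$ along the inclusions. Every nonzero vector is uniquely of the form $p^ie$, so the corresponding map on the layers of~\eqref{eq-tower} is an isomorphism. By the five lemma, the displayed map is an isomorphism for all $\ell$ and all $n\geq1$.

Take $\ell$ large. The first summand vanishes by Proposition~\ref{prop-line}, and Theorem~\ref{thm-typical} computes the rest. For $k\geq0$, the assignment $e\mapsto e+p^{k+2}\alpha$ is a bijection from the vectors with $c(e)=k+2$ to $J(p,k,\alpha)$. This proves (1).

Suppose that $a=0$. Every element of $\N\times M$ whose weight is a power of $p$ is uniquely $p^i(p^c,m)$, where either $c=0$ or $m\notin pM$. Each such pair $(p^c,m)$ gives a map $\Sp[y]\to R$, with $y$ of weight $p^c$. The five lemma applies as before, and with Proposition~\ref{prop-line} it gives
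\[
\pi_n\A(R)\cong\bigoplus_{c\geq1}\ \bigoplus_{M\setminus pM}\pi_{n+c}L(c-1)\qquad(n\geq2).
\]
For $n=1$, multiply the images in a fixed order. The same induction gives a bijection, because in~\eqref{eq-tower} the image of $\pi_1F_\ell$ is central and the last map is a homomorphism. Now use fact (e) and regroup the terms.
\end{proof}

\begin{corollary}
The space of ring maps $\Sp[t]\to\Sp[t]$ sending $t$ to $t^k$ has $2^k$ components, and for $n\geq1$ its homotopy groups are
\[
\bigoplus_p\ \bigoplus_{\ell\geq0}\bigl(\pi_{n+2\ell+2}(\SP^{p^\ell})_{(p)}\bigr)^{\oplus kp^\ell(p-1)^2}.
\]
In particular, the space of automorphisms of $\Sp[t]$ has $\pi_0=\Z/2$ and $\pi_1\cong\Z/8\oplus(\Z/2)^2\oplus(\Z/3)^4$.
\end{corollary}

\begin{proof}
The set $J(p,\ell,k)$ consists of the natural numbers below $kp^{\ell+1}(p-1)$ that are prime to $p$. The automorphisms are the maps with $k=1$. By (a), the only contributions to $\pi_1$ come from $\pi_3\Sp=\Z/24$ and $\pi_5(\SP^2)_{(2)}=\Z/2$.
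\end{proof}

\appendix
\section{Low degrees at the prime two}

In this appendix, we prove the two statements about $\pi_0$ and $\pi_1$ that were postponed above. Everything is $2$-complete, and we use only Sections~\ref{sec-smith}--\ref{sec-frobenius}.

Let $R$ be a graded monoid ring, or its quotient by an ideal of monomials, possibly tensored with $W$. We count multiples of monomials by elements of $\mu$ as monomials. Then monomials additively generate $\bar R=\pi_0R/2$, and each one defines a map to $R$ from a spherical polynomial ring. Take as base point $a$ either $0$ or a monomial of weight one.

The first two positive stable homotopy groups of both $S^0$ and $\mathbb{RP}^\infty$ are $\Z/2$. So for $i=0,1$, Proposition~\ref{prop-duals} gives
\[
\pi_{i+1}DC_0=\Z/2,\qquad\pi_iDC_1=(\Z/2)^2,\qquad\pi_{i-1}DC_2=\Z/2.
\]
The homotopy of $DC_3$ begins in degree $1$, and that of the later layers in degree at least $7$. The tower gives natural maps
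\[
\bar R_1=\pi_{i+1}F_0\xrightarrow{\ d\ }\pi_iF_1=\pi_iDC_1\otimes\bar R_2\xrightarrow{\ o\ }\pi_{i-1}F_2=\bar R_4.
\]
When $i=0$, the map $o$ is the obstruction to lifting from $\A_1$ to $\A_2$, and at first we only know that it is a function. In both cases $o(0)=0$ and $o$ is constant on cosets of $\im d$.

\begin{lemma}\label{lem-low}
For $i=0,1$, there is a basis of $\pi_iDC_1$ in which $d(b)=(ab,b^2)$ and $o(s,w)=s^2+a^2w$.
\end{lemma}

\begin{proof}
In $\Sp[x,z]$, with $z$ of weight one and base point $x$, we have $d(z)=xz\,d_1+z^2d_2$ for some $d_1,d_2\in\pi_iDC_1$. There is no $x^2$ term, as we see by setting $z=0$. By naturality and additivity, $d(b)=ab\,d_1+b^2d_2$ in general. Similarly, for variables $y_k$ of weight two and $\xi_k\in\pi_iDC_1$,
\[
o\Bigl(\sum_k\xi_ky_k\Bigr)=\sum_k\lambda(\xi_k)x^2y_k+\sum_k\beta(\xi_k)y_k^2+\sum_{k<l}\gamma(\xi_k,\xi_l)y_ky_l
\]
for certain $\F_2$-valued functions $\lambda,\beta,\gamma$. Identifying two variables shows that $\lambda$ is additive and that $\gamma(\xi,\xi')=\beta(\xi+\xi')-\beta(\xi)-\beta(\xi')$.

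By Proposition~\ref{prop-line}(1), $d$ is injective for $\Sp[z]$ at the base points $0$ and $z$. So $d_2\neq0$ and $d_1\neq d_2$. The function $\beta$ is $o$ for $\Sp[z]$ at $0$. It therefore factors through the group $\pi_iDC_1/d_2$ of order two, and vanishes at zero. Hence $\beta$ is additive, $\beta(d_2)=0$, and $\gamma=0$.

For $\Sp[x,z]/z^2$, the part of the tower lying over $x\in\A(\Sp[x])$ is the tower $\Omega^\infty D\SP^{2^\ell}$, as in Corollary~\ref{cor-square-zero}. Its maps are null by Proposition~\ref{prop-duals}(2). So $d_1\neq0$, and $d_1$ generates the kernel of $\lambda$. Thus $d_1,d_2$ is a basis and $\lambda(d_2)=1$. Finally, the coefficient of $x^2z^2$ in the equation $o(d(z))=0$ gives $\beta(d_1)=1$.
\end{proof}

Suppose that $R$ comes from an admissible monoid and $a=x$. Then $d$ is injective. If $s^2=x^2w$, admissibility shows, one monomial at a time, that $s=xb$, and then $w=b^2$. So
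\begin{equation}\label{eq-exact}
o^{-1}(0)=\im d\qquad(i=0,1).
\end{equation}

We also need a substitution. Let $y$ have weight four, and let $m$ be a monomial of $R$ of weight four. Given $g\in\A(\Sp[x,y])$ and $f\in\A(R)$, let $g(f,m)$ be the composite of $g$ with $(f,m)\colon\Sp[x,y]\to R$. This defines a map
\begin{equation}\label{eq-substitution}
\A(\Sp[x,y])\times\A(R)\to\A(R),
\end{equation}
and likewise for each $\A_\ell$. For $g=x$ it is the identity.

\begin{proposition}\label{prop-abelian}
If $P$ is admissible and $R=W\otimes\Sp[P]$, then $\pi_1(\A_\ell(R),x)$ is abelian for all $\ell$.
\end{proposition}

\begin{proof}
For $\ell\leq2$ the group is a quotient of $\pi_1F_\ell$. This uses the injectivity of $d$ when $\ell=1$, and also~\eqref{eq-exact} when $\ell=2$. The group does not change after $\ell=3$.

Now $\pi_1\A_3$ is generated by the central image of $\pi_1F_3$ and by lifts of the classes $\xi m\in\pi_1F_2$, with $m$ a monomial. Since $\pi_0DC_3=0$, the class $\xi y$ lifts to $\pi_1\A_3(\Sp[x,y])$. Its image under~\eqref{eq-substitution} lifts $\xi m$. This image is central, because the fundamental groups of the two factors of a product commute.
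\end{proof}

\begin{proposition}\label{prop-components}
Let $M$ be as in Section~\ref{sec-main}, and consider the strict elements of the $2$-complete ring $B=\Sp[M]$.
\begin{enumerate}
\item The components over $t^\alpha$ are in bijection with $\bigoplus_{J(2,0,\alpha)}\Z/2$, and are all equivalent.
\item There are countably infinitely many components over $0$, and their loop spaces are all equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\pi_0\A=\pi_0\A_2$. Let $a$ be $t^\alpha$ or $0$. Since $d$ is injective, $\pi_1F_1$ maps onto $\pi_1\A_1$. By Lemma~\ref{lem-low}, the components of $\A_2$ over the standard component of $\A_1$ correspond to the additive quotient
\[
\F_2[M]/\{s^2+a^2w : s,w\in\F_2[M]\}.
\]
For $a=t^\alpha$, this has basis $J(2,0,\alpha)$. By~\eqref{eq-exact}, no other component of $\A_1$ over $t^\alpha$ lifts to $\A_2$. For $a=0$ the quotient is infinite, and there are only countably many components altogether because $\pi_0F_1$ and $\pi_0F_2$ are countable.

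Let $\xi$ generate $\pi_0DC_2$. Translate $x\in\A_2(\Sp[x,y])$ by $\xi y$, and lift the result to $g\in\A(\Sp[x,y])$. The endomorphism $(g,y)$ of $\Sp[x,y]$ is the identity on $\pi_0$, so it is an equivalence of $\Sp[y]$-algebras. Hence $f\mapsto g(f,m)$ is a self-equivalence of the space of strict elements of $B$. By naturality it translates components by $\xi m$. These translations are transitive on the components over $t^\alpha$, which proves (1).

For (2), put $K=\Sp[x]\otimes_{K^1}\Sp$, where $K^1$ is the free ring on $x$. The graded ring $K$ has cells only in even weights, so it vanishes in odd weights. Any strict element $f$ over $0$ factors through $K$. The loop space at $f$ is then the space of $K$-algebra maps $T\to B$, where $T=K\otimes_{K[x]}K$ and both maps $K[x]\to K$ come from $\Sp[x]\to K$.

As a $K[x]$-module, $K$ is the cofiber of $x$. So the augmentation ideal of $T$ is free over $K$ on a class in $\pi_1$ of weight one, and it vanishes in even weights. The augmented ring $\Lambda=\Sp\otimes_{\Sp[x]}\Sp$ has underlying spectrum $\Sp\oplus\Sigma\Sp$. It is built from one cell $\Sigma\Sp$ of weight one and cells $\Sigma C_\ell$ of even weight. There is therefore no obstruction to an augmented graded map $\Lambda\to T$ hitting the generator. It induces an equivalence $K\otimes\Lambda\simeq T$. So the loop space at $f$ is $\Map(\Lambda,B)$, whatever $f$ may be.
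\end{proof}

\end{document}
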